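\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calh}{\mathcal H}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Stochastic Optimal Control with Delay in the Control:\\
a short route to regular solutions of the HJB equation,\\
under the sharp assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A delay in the control leads to a Hamilton-Jacobi-Bellman (HJB) equation in
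infinite dimension whose linear part is not smoothing. The main theorem of
Gozzi and Masiero \cite{GM} states that this equation has a mild solution
which is differentiable in the directions of the control.

We give a short and self-contained proof, based on one Gaussian identity in
$\R^n$ and one Volterra equation for the gradient. It uses a range condition
which follows from the assumptions of \cite{GM} whenever the range of the
diffusion matrix is invariant under the drift matrix, for instance when the
noise is nondegenerate. For general degenerate noise the theorem, as stated
in \cite{GM}, is false: we show that, whenever our condition fails, there is a
smooth bounded final cost for which no mild solution exists, and we give two
dimensional examples which satisfy the assumptions of \cite{GM}. The short
proof therefore covers exactly the systems for which the theorem is true.
\end{abstract}

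\tableofcontents

\section{Introduction}

When the control acts on a stochastic system with a delay, its past has to be
stored in the state, and dynamic programming leads to a semilinear HJB
equation on a Hilbert space (see \cite{VK,GMar}). The noise does not reach the
stored past, while the control does. Hence the transition semigroup $R_t$ is
not strong Feller for small times, and the ``structure condition'' (the
control acts only along the directions of the noise) fails. Viscosity
solutions remain available (see e.g. \cite{deF}), but to write a feedback one
needs the derivative of the solution in the directions of the control.

Solutions with such a derivative are the subject of the main theorem of Gozzi
and Masiero, \cite[Theorem 6.3]{GM}.\footnote{We refer throughout to the
revised arXiv text of \cite{GM}, in which the running cost does not depend on
the state, in agreement with the errata \cite{GMerr}.} Their argument goes
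through a general partial smoothing theorem, minimal energy estimates, a
special closed space of functions on the Hilbert space, a smoothing lemma for
convolutions, and a contraction in that space. The same scheme underlies the
later extensions to unbounded control operators \cite{GM23}, to state
dependent costs \cite{GM25} and to Volterra equations \cite{BdF}.

The aim of this paper is a shorter proof. Let $t$ be the time left to the
horizon and let $\Pi_tx\in\R^n$ be the final position predicted from the state
$x$ when control and noise are switched off. The control moves this prediction
through a matrix $\beta(t)$ and the noise moves it through $e^{ta_0}\sigma$,
where $a_0$ and $\sigma$ are the drift and diffusion matrices. We assume that
\begin{equation}\tag{S}\label{S}
\Imm\beta(t)\subseteq\Imm\left(e^{ta_0}\sigma\right)
\qquad\text{for all }t\in[0,T],
\end{equation}
that is, that \emph{the prediction satisfies the structure condition}. The
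HJB equation then reduces to one Volterra equation on $\R^n$, whose only
unknown is the gradient in the control directions, and which is solved by
contraction. The entire proof consists of Section \ref{sec:smooth} and
Subsection \ref{sub:exist}.

We must point out that \eqref{S} is not the assumption made in \cite{GM},
where one of the two conditions \eqref{GM1}, \eqref{GM2} below is required.
If $\Imm\sigma$ is invariant under $a_0$ (e.g. if $\sigma$ is onto, or $n=1$),
each of them implies \eqref{S}. In general neither does, and \emph{in that
generality the theorem of \cite{GM} is false, so we do not prove it as it is
printed}. For instance, the system
\begin{equation}\label{eq:double}
dy_1=y_2\,dt,\qquad dy_2=\Big(\int_{-d}^0u(t+r)\,dr\Big)dt+dW_t,
\qquad |u|\le1,
\end{equation}
satisfies \eqref{GM1}, but for a suitable smooth bounded final cost its HJB
equation has no mild solution. The step of \cite{GM} which fails is the
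estimate in Lemma 5.4 there, which turns out to be equivalent to \eqref{S}
(Remark \ref{rm:equiv}). What we prove is the best possible statement: all
the parts of the theorem hold under \eqref{S} (Theorem \ref{th:main}), and
existence fails for some data as soon as \eqref{S} fails (Theorem
\ref{th:nec}). The second result is not used in the proof of the first. The
further results of \cite{GM} on second derivatives are not considered here.

The idea of seeking the solution as a function of $\Pi_tx$ is taken from
\cite{GM}. Up to an invertible matrix, this variable is the classical
predictor for systems with delayed inputs \cite{KP,Art}; see \cite{VABB} for a
stochastic application. The Gaussian differentiation formula and the
contraction with a singular kernel are standard tools for mild solutions, see
\cite{CDP,DZ} and \cite[Chapter 4]{FGS}, where the gradient also appears as an
unknown beside the solution. Inequality \eqref{eq:fast} is a simple case of
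the estimates on fast controls of \cite{Sei,SY}; we include a direct proof. The
time discretization used for the necessity is in the spirit of Nisio
\cite{Nis}. To our knowledge the necessity of \eqref{S} and the
counterexamples are new.

\subsection{Plan of the paper}

\begin{itemize}
\item Section \ref{sec:prel} fixes the notation and the function spaces;
\item Section \ref{sec:setting} describes the problem and the assumptions;
\item Section \ref{sec:smooth} contains the smoothing formula;
\item Section \ref{sec:HJB} solves the HJB equation under \eqref{S} and then
shows that \eqref{S} cannot be weakened.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_\infty$ for
the supremum norm, $C_b$ for bounded continuous functions and $C^1_b$ for
those which also have a bounded continuous Fr\'echet derivative. Inverses of
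singular matrices are pseudoinverses. If $Q$ is a symmetric nonnegative matrix
and $M$ is a matrix, then
\begin{equation}\label{eq:dual}
|M^*\xi|\le c\,|Q^{1/2}\xi|\ \ \forall\xi
\quad\Longrightarrow\quad
\Imm M\subseteq\Imm Q\ \text{ and }\ |Q^{-1/2}M|\le c .
\end{equation}
Indeed $M^*$ vanishes on $\ker Q$, and the bound follows by taking
$\xi=Q^{-1/2}\eta$.

\subsection{$B$-derivatives}

Let $\calh$ be a Hilbert space and let $B:\R^m\to\calh$ be linear. A function
$F:\calh\to\R$ is \emph{$B$-Fr\'echet differentiable} at $x$ if
$h\mapsto F(x+Bh)$ is differentiable at $h=0$. The gradient is denoted by
$\nabla^BF(x)\in\R^m$.

\begin{definition}
$C^{1,B}_b$ is the space of all $F\in C_b(\calh)$ with $\nabla^BF$ bounded and
continuous. $C^{0,1,B}_{1/2}$ is the space of all $w\in C_b([0,T]\times\calh)$
such that $t^{1/2}\nabla^Bw(t,x)$ exists and is bounded and continuous on
$(0,T]\times\calh$. $C^{0,1,B}_b$ is the space of all
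$w\in C_b([0,T]\times\calh)$ such that $\nabla^Bw$ exists and is bounded and
continuous on $[0,T]\times\calh$. The norms are
\[
\|w\|_{C^{0,1,B}_{1/2}}=\|w\|_\infty+\|t^{1/2}\nabla^Bw\|_\infty,
\qquad
\|w\|_{C^{0,1,B}_b}=\|w\|_\infty+\|\nabla^Bw\|_\infty .
\]
\end{definition}

\section{The control problem and the assumptions}\label{sec:setting}

\subsection{State equation}

Fix $T>0$. The state $y\in\R^n$ is driven by a control $u$, with values in a
closed set $U\subseteq\R^m$, according to
\begin{equation}\label{eq:state}
dy(t)=\Big(a_0y(t)+b_0u(t)+\int_{-d}^0b_1(r)u(t+r)\,dr\Big)dt+\sigma\,dW_t .
\end{equation}

\begin{hypothesis}\label{hp:sys}
$W$ is a standard Brownian motion in $\R^k$; $a_0$, $b_0$, $\sigma$ are
matrices of sizes $n\times n$, $n\times m$, $n\times k$; $d>0$ and
$b_1\in L^2([-d,0];\R^{n\times m})$.
\end{hypothesis}

\subsection{Reformulation in a Hilbert space}

Let $\calh=\R^n\times L^2([-d,0];\R^n)$. Functions on $[-d,0]$ are extended by
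zero to the left of $-d$. For $x=(x_0,x_1)\in\calh$ set
\[
\Pi_tx=e^{ta_0}\Big(x_0+\int_{-t}^0e^{ra_0}x_1(r)\,dr\Big),
\qquad
e^{tA}x=\big(\Pi_tx,\;x_1(\cdot-t)\big).
\]
Then $e^{tA}$ is a strongly continuous semigroup and, following
\cite{VK,GMar}, equation \eqref{eq:state} is rewritten as
$dY=(AY+Bu)\,dt+G\,dW$, where $Bh=(b_0h,b_1(\cdot)h)$ and
$G\eta=(\sigma\eta,0)$. Note that $\Pi_se^{rA}=\Pi_{s+r}$, that $\Pi_t$ is onto
$\R^n$, and that $(t,x)\mapsto\Pi_tx$ is continuous. We put
\begin{equation}\label{eq:beta}
\beta(t)=\Pi_tB=e^{ta_0}\Big(b_0+\int_{-t}^0e^{ra_0}b_1(r)\,dr\Big),
\qquad
Q_{s,t}=\int_s^te^{ra_0}\sigma\sigma^*e^{ra_0^*}\,dr .
\end{equation}
The uncontrolled process and its transition semigroup are
\[
X^x_t=e^{tA}x+\Big(\int_0^te^{(t-r)a_0}\sigma\,dW_r,\;0\Big),
\qquad R_t[F](x)=\E F(X^x_t).
\]
The vector $\Pi_sX^x_{t-s}$ is Gaussian with mean $\Pi_tx$ and covariance
$Q_{s,t}$. So, if $Z$ is a standard Gaussian vector in $\R^n$, for
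$F\in C_b(\R^n)$ and $0\le s\le t$ we have
\begin{equation}\label{eq:RP}
R_{t-s}[F\circ\Pi_s]=(P_{s,t}F)\circ\Pi_t,
\qquad\text{where}\quad
P_{s,t}F(y):=\E F\big(y+Q_{s,t}^{1/2}Z\big).
\end{equation}

\subsection{The HJB equation}

The cost to be minimized is
$\E\big[\int_t^T(\ell_0(s)+\ell_1(u(s)))\,ds+\bar\phi(y(T))\big]$. With
$\phi(x)=\bar\phi(x_0)$ and $H_{min}(p)=\inf_{u\in U}\{\ip pu+\ell_1(u)\}$,
the HJB equation reads
\begin{equation}\label{eq:HJB}
-\partial_tv=\tfrac12\operatorname{Tr}GG^*\nabla^2v+\ip{Ax}{\nabla v}
+\ell_0(t)+H_{min}(\nabla^Bv),\qquad v(T,\cdot)=\phi .
\end{equation}

\begin{hypothesis}\label{hp:data}
$\bar\phi\in C_b(\R^n)$, $\ell_0\in C([0,T])$, and $H_{min}:\R^m\to\R$ is
Lipschitz continuous with constant $L$.
\end{hypothesis}

\begin{definition}\label{df:mild}
A function $v$ is a \emph{mild solution} of \eqref{eq:HJB} if
$w=v(T-\cdot,\cdot)$ belongs to $C^{0,1,B}_{1/2}$ and, on $[0,T]\times\calh$,
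\begin{equation}\label{eq:mild}
w(t,x)=R_t[\phi](x)+\int_0^t\Big(R_{t-s}\big[H_{min}(\nabla^Bw(s,\cdot))\big](x)
+\ell_0(T-s)\Big)ds .
\end{equation}
We denote by $\Sigma$ the set of all $w\in C^{0,1,B}_{1/2}$ of the form
$w(t,x)=f(t,\Pi_tx)$ for some function $f$.
\end{definition}

Hypotheses \ref{hp:sys}, \ref{hp:data} and the notion of mild solution are
those of \cite{GM}. There it is further assumed that either
\begin{equation}\label{GM1}
\Imm(e^{ta_0}b_0)\subseteq\Imm\sigma\quad\forall t>0,
\qquad \Imm b_1(r)\subseteq\Imm\sigma\quad\text{for a.e. }r,
\end{equation}
or
\begin{equation}\label{GM2}
\Imm\beta(t)\subseteq\Imm\sigma\quad\forall t>0 .
\end{equation}

\begin{remark}\label{rm:S}
By \eqref{eq:beta}, condition \eqref{S} means that
$\Imm b_0\subseteq\Imm\sigma$ and $\Imm(e^{ra_0}b_1(r))\subseteq\Imm\sigma$
for a.e. $r\in[-T,0]$. If $a_0\Imm\sigma\subseteq\Imm\sigma$, then
$\Imm(e^{ta_0}\sigma)=\Imm\sigma$ for all $t\in\R$, so that each of
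\eqref{GM1} and \eqref{GM2} implies \eqref{S}.
\end{remark}

\section{Partial smoothing in the predicted variable}\label{sec:smooth}

In this section Hypothesis \ref{hp:sys} and \eqref{S} are in force. We can then
write $\beta(t)=e^{ta_0}\sigma c(t)$ on $[0,T]$, where
$c(t)=\sigma^{-1}e^{-ta_0}\beta(t)$ is continuous.

\begin{lemma}\label{lm:Gamma}
The matrix $\Gamma_{s,t}=Q_{s,t}^{-1/2}\beta(t)$ is continuous on
$\{0\le s<t\le T\}$ and, for some constant $\kappa$,
\begin{equation}\label{eq:Gamma}
Q_{s,t}^{1/2}\Gamma_{s,t}=\beta(t),\qquad |\Gamma_{s,t}|\le\kappa(t-s)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=t-s$, $\xi\in\R^n$ and
$g(\theta)=\sigma^*e^{(t-\tau\theta)a_0^*}\xi$. By the Cayley-Hamilton theorem
each coordinate of $g$ solves the $n$-th order equation
$\chi_\tau(d/d\theta)\,g=0$, where $\chi_\tau$ is the characteristic
polynomial of $-\tau a_0$. For a scalar solution of this equation, the
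$L^2(0,1)$ norm is a continuous positive function of $\tau$ and of the Cauchy
data at $0$ on the compact set $[0,T]\times S^{n-1}$. Hence
$|g(0)|\le C\|g\|_{L^2(0,1)}$ with $C$ depending only on $a_0$ and $T$, that is,
\begin{equation}\label{eq:fast}
|\sigma^*e^{ta_0^*}\xi|\le C(t-s)^{-1/2}\,|Q_{s,t}^{1/2}\xi| .
\end{equation}
Since $\beta(t)^*=c(t)^*\sigma^*e^{ta_0^*}$, \eqref{eq:Gamma} follows from
\eqref{eq:dual}. By analyticity,
$\ker Q_{s,t}=\{\xi:\sigma^*e^{ra_0^*}\xi=0\ \forall r\in\R\}$ does not depend
on $s<t$. If $\pi$ is the orthogonal projection onto it, then
$\Gamma_{s,t}=(Q_{s,t}+\pi)^{-1/2}\beta(t)$, which is continuous.
\end{proof}

\begin{proposition}\label{pr:smooth}
For $F\in C_b(\R^n)$ and $0\le s<t\le T$ set
\[
D_{s,t}F(y)=\E\big[F(y+Q_{s,t}^{1/2}Z)\,\Gamma_{s,t}^*Z\big]\in\R^m .
\]
Then $R_{t-s}[F\circ\Pi_s]$ is $B$-Fr\'echet differentiable and
\begin{equation}\label{eq:D}
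\nabla^BR_{t-s}[F\circ\Pi_s]=(D_{s,t}F)\circ\Pi_t,
\qquad
\|D_{s,t}F\|_\infty\le\kappa(t-s)^{-1/2}\|F\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
For any $n\times m$ matrix $\Gamma$, a translation of the Gaussian density
gives
\begin{equation}\label{eq:shift}
P_{s,t}F\big(y+Q_{s,t}^{1/2}\Gamma h\big)
=\E\Big[F(y+Q_{s,t}^{1/2}Z)\,e^{\ip{\Gamma h}{Z}-|\Gamma h|^2/2}\Big].
\end{equation}
Since $\Pi_t(x+Bh)=\Pi_tx+Q_{s,t}^{1/2}\Gamma_{s,t}h$, it is enough to use
\eqref{eq:RP} and to differentiate \eqref{eq:shift} at $h=0$. The bound follows
from $\E|\ip{\Gamma h}{Z}|\le|\Gamma h|$.
\end{proof}

\section{Mild solutions of the HJB equation}\label{sec:HJB}

\subsection{Existence and uniqueness}\label{sub:exist}

\begin{theorem}\label{th:main}
Assume Hypotheses \ref{hp:sys}, \ref{hp:data} and \eqref{S}. Below, $C_T$
depends only on $T$, $L$ and the coefficients of \eqref{eq:state}.
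\begin{itemize}
\item[(i)] Equation \eqref{eq:HJB} has exactly one mild solution $v$ such that
$w=v(T-\cdot,\cdot)\in\Sigma$, and
\[
\|w\|_{C^{0,1,B}_{1/2}}\le
C_T\big(\|\bar\phi\|_\infty+\|\ell_0+H_{min}(0)\|_\infty\big).
\]
\item[(ii)] If $\phi\in C^1_b(\calh)$, then $v\in C^{0,1,B}_b$ and
\[
\|v\|_{C^{0,1,B}_b}\le
C_T\big(\|\phi\|_\infty+\|\nabla\phi\|_\infty+\|\ell_0+H_{min}(0)\|_\infty\big).
\]
If \eqref{GM1} or \eqref{GM2} holds, the same is true for $\phi\in C^{1,B}_b$,
with $\nabla^B\phi$ in place of $\nabla\phi$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\alpha\in\{0,\frac12\}$ let $E_\alpha$ be the Banach space of continuous
maps $p:(0,T]\times\R^n\to\R^m$ with
$[p]_\alpha:=\sup e^{-\lambda t}t^\alpha|p(t,y)|<\infty$. The number
$\lambda>0$ is chosen in Step 2.

\smallskip\noindent\emph{Step 1. An equation for the gradient.}
For $p\in E_{1/2}$ define
\begin{align*}
f_p(t,\cdot)&=P_{0,t}\bar\phi
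+\int_0^t\Big(P_{s,t}\big[H_{min}(p(s,\cdot))\big]+\ell_0(T-s)\Big)ds,\\
\Phi(p)(t,\cdot)&=D_{0,t}\bar\phi+\int_0^tD_{s,t}\big[H_{min}(p(s,\cdot))\big]\,ds .
\end{align*}
The integrands are bounded by a multiple of $s^{-1/2}(t-s)^{-1/2}$. After the
substitution $s=t\theta$, dominated convergence shows that
$f_p\in C_b([0,T]\times\R^n)$ and $\Phi(p)\in E_{1/2}$. Let
$w_p(t,x)=f_p(t,\Pi_tx)$. By \eqref{eq:RP}, $w_p$ is the right hand side of
\eqref{eq:mild} with $p(s,\Pi_s\cdot)$ in place of $\nabla^Bw(s,\cdot)$. By
\eqref{eq:D} we may differentiate under the integral, so that $w_p\in\Sigma$
and
\[
\nabla^Bw_p(t,x)=\Phi(p)(t,\Pi_tx).
\]
Thus, if $p=\Phi(p)$, then $w_p$ solves \eqref{eq:mild}. Conversely, let
$w\in\Sigma$ solve \eqref{eq:mild}. Since
$w(t,x+Bh)=f(t,\Pi_tx+\beta(t)h)$, we have $\nabla^Bw(t,x)=p(t,\Pi_tx)$, where
$p(t,y):=\nabla^Bw(t,(e^{-ta_0}y,0))$ belongs to $E_{1/2}$. Then $w=w_p$ and,
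since $\Pi_t$ is onto, $p=\Phi(p)$.

\smallskip\noindent\emph{Step 2. Contraction.}
By \eqref{eq:D} and the inequality $e^{-r}\le r^{-1/4}$, for
$p,p'\in E_\alpha$,
\begin{align*}
[\Phi(p)-\Phi(p')]_\alpha
&\le\kappa L\,[p-p']_\alpha\,\sup_{t\le T}\,
t^\alpha\int_0^te^{-\lambda(t-s)}(t-s)^{-1/2}s^{-\alpha}\,ds\\
&\le\kappa L\,[p-p']_\alpha\,(T/\lambda)^{1/4}
\int_0^1(1-\theta)^{-3/4}\theta^{-1/2}\,d\theta
\;\le\;\tfrac12[p-p']_\alpha
\end{align*}
for $\lambda$ large. Moreover $\Phi(0)(t,\cdot)=D_{0,t}\bar\phi$, because
$D_{s,t}$ vanishes on constants. So $\Phi$ has a unique fixed point
$p\in E_{1/2}$, and $[p]_{1/2}\le2[\Phi(0)]_{1/2}\le2\kappa\|\bar\phi\|_\infty$.
Together with
\begin{equation}\label{eq:sup}
\|w_p\|_\infty\le\|\bar\phi\|_\infty+T\|\ell_0+H_{min}(0)\|_\infty
+L\int_0^T\|p(s,\cdot)\|_\infty\,ds ,
\end{equation}
this proves (i).

\smallskip\noindent\emph{Step 3. Differentiable data.}
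Let $q_0(y)=\nabla^B\phi(y,0)$, which is the gradient of
$h\mapsto\bar\phi(y+b_0h)$ at $0$. It suffices to bound $D_{0,t}\bar\phi$ by
the right hand side in (ii) and to show that it extends continuously to $t=0$
with value $q_0$. Indeed, Step 2 with $\alpha=0$ then gives $p\in E_0$ and
$[p]_0\le2[\Phi(0)]_0$. Hence $p(t,\cdot)-D_{0,t}\bar\phi=O(t^{1/2})$
uniformly, and (ii) follows from \eqref{eq:sup}.

If $\phi\in C^1_b(\calh)$, then
$D_{0,t}\bar\phi=\beta(t)^*P_{0,t}\nabla\bar\phi$ and we are done.

Let now $\phi\in C^{1,B}_b$. We have $a_0b_0=\sigma\gamma$ for some matrix
$\gamma$. Under \eqref{GM1}, differentiate $e^{ta_0}b_0$ at $t=0$. Under
\eqref{GM2}, the matrix $t^{-1}(\beta(t)-\sigma c(t))
=t^{-1}(e^{ta_0}-I)\sigma c(t)$ has range in $\Imm\sigma$ and tends to $a_0b_0$.
Therefore
\[
\beta(t)-b_0=\int_0^te^{ra_0}\sigma\gamma\,dr+e^{ta_0}\sigma\,(c(t)-c(0)),
\]
and $c(t)-c(0)=o(t^{1/2})$ since $b_1\in L^2$. By the Cauchy-Schwarz
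inequality, \eqref{eq:fast} and \eqref{eq:dual}, we get
$\beta(t)-b_0=Q_{0,t}^{1/2}\Gamma'_t$, where
$\Gamma'_t=Q_{0,t}^{-1/2}(\beta(t)-b_0)$ satisfies
\[
|\Gamma'_t|\le|\gamma|\,t^{1/2}+Ct^{-1/2}|c(t)-c(0)| .
\]
This is bounded on $(0,T]$ and tends to $0$ with $t$. Differentiating
\eqref{eq:shift} with $\Gamma=\Gamma_{0,t}-\Gamma'_t$, for which
$Q_{0,t}^{1/2}\Gamma=b_0$, we obtain
$\|D_{0,t}\bar\phi-P_{0,t}q_0\|_\infty\le|\Gamma'_t|\,\|\bar\phi\|_\infty$. The
claim follows.
\end{proof}

\begin{remark}
The estimates in \cite{GM} are written with $\|\ell_0\|_\infty$. They agree
with ours under the normalization $H_{min}(0)=0$, obtained by moving a
constant from $\ell_1$ to $\ell_0$. The term $H_{min}(0)$ cannot be omitted,
since $v=(T-t)H_{min}(0)$ when $\phi=0$ and $\ell_0=0$.
\end{remark}

\begin{remark}
Uniqueness is stated in \cite{GM} in the subclass of $\Sigma$ where $f$ has a
full gradient of order $t^{-1/2}$, so it is contained in (i). If $\sigma$ is
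onto, then \eqref{S} is automatic and \eqref{eq:fast} gives
$|Q_{s,t}^{-1/2}|\le C(t-s)^{-1/2}$. Using $\Gamma=Q_{s,t}^{-1/2}$ in
\eqref{eq:shift} we see, as in Step 1, that $w$ lies in this subclass and is
Fr\'echet differentiable for $t>0$. For degenerate noise the larger class is
needed: take $\sigma=0$, $B=0$ and $\bar\phi$ not differentiable.
\end{remark}

\subsection{Necessity of the assumption}\label{sub:nec}

Suppose that \eqref{S} fails. The set of times at which
$\Imm(e^{-ta_0}\beta(t))\subseteq\Imm\sigma$ is closed, so we can find
$t_0\in(0,T]$ and $\xi\in\R^n$ such that
\begin{equation}\label{eq:xi}
\sigma^*e^{t_0a_0^*}\xi=0,\qquad\beta(t_0)^*\xi\ne0 .
\end{equation}
We take as $U$ the closed unit ball and we set
\begin{equation}\label{eq:bad}
\ell_0=0,\quad\ell_1=0,\quad H_{min}(p)=-|p|,\quad
\bar\phi(y)=\psi(\ip\xi y),\quad\psi(z)=e^{-z^2}.
\end{equation}
These data satisfy Hypothesis \ref{hp:data}.

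\begin{theorem}\label{th:nec}
Assume Hypothesis \ref{hp:sys} and \eqref{eq:xi}. Then equation
\eqref{eq:HJB} with the data \eqref{eq:bad} has no mild solution, either in
$\Sigma$ or outside it.
\end{theorem}

The mechanism is as follows. The controller wants to push $\ip\xi y$ away from
$0$, in either direction. When the time left is $t_0$, the control moves the
prediction of this quantity while the noise does not, so the choice between
the two directions produces a corner.

For the proof we discretize time. Given $N\ge1$, let $\delta=t_0/N$ and
$\tau_j=t_0-j\delta$, and define an operator $S=S_N$ on $C_b(\calh)$ by
\[
SF(x)=\min_{|h|\le\delta}R_\delta[F](x+Bh).
\]

\begin{lemma}\label{lm:scheme}
If $w\in C^{0,1,B}_{1/2}$ solves \eqref{eq:mild} with the data \eqref{eq:bad},
then $S^N\phi(x)\to w(t_0,x)$ as $N\to\infty$, for every $x\in\calh$.
\end{lemma}

\begin{proof}
Let $q=\nabla^Bw$. By \eqref{eq:mild} and the semigroup law, for $0\le j<N$ and
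$y\in\calh$,
\[
R_\delta[w(\tau_{j+1},\cdot)](y+Bh)
=w(\tau_j,y+Bh)+\int_0^\delta\E\,\big|q(\tau_j-r,X_r^{y+Bh})\big|\,dr .
\]
We compare the right hand side with
$w(\tau_j,y)+\ip{q(\tau_j,y)}{h}+\delta|q(\tau_j,y)|$, whose minimum over
$|h|\le\delta$ is $w(\tau_j,y)$. This shows that
$e_j:=|S[w(\tau_{j+1},\cdot)]-w(\tau_j,\cdot)|$ satisfies
\begin{equation}\label{eq:ej}
e_j(y)\le\int_0^\delta\E\sup_{|h|\le\delta}
\Big(|q(\tau_j,y+Bh)-q(\tau_j,y)|+|q(\tau_j-r,X^{y+Bh}_r)-q(\tau_j,y)|\Big)dr .
\end{equation}
For $\Delta_j=w(\tau_j,\cdot)-S^{N-j}\phi$ we have $\Delta_N=0$ and
\begin{equation}\label{eq:Delta}
|\Delta_j(y)|\le e_j(y)
+\E\sup_{|h|\le\delta}\big|\Delta_{j+1}(X^y_\delta+e^{\delta A}Bh)\big| .
\end{equation}
Let $K_0=\{0\}$ and
$K_{j+1}=\{e^{\delta A}(z+Bh):z\in K_j,\ |h|\le\delta\}$. For all $N$ and
$j\le N$, the set $K_j$ is contained in the closed convex hull $K$ of
$\{e^{rA}Bh:0\le r\le t_0,\ |h|\le t_0\}$. This set is compact, being the closed
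convex hull of a compact set.

Write $X=X^x$ and $m_j=\E\sup_{z\in K_j}|\Delta_j(X_{j\delta}+z)|$. By
\eqref{eq:Delta} and the Markov property,
$m_j\le m_{j+1}+\E\sup_{z\in K}e_j(X_{j\delta}+z)$. Summing over $j$ and using
\eqref{eq:ej} and the Markov property again, we get
\[
|w(t_0,x)-S^N\phi(x)|=m_0\le\E\int_0^{t_0}\omega_N(s)\,ds,
\]
where, for $s=j\delta+r$ with $0\le r<\delta$,
\begin{align*}
\omega_N(s)=\sup_{z\in K,\,|h|\le\delta}\Big(
&\big|q(\tau_j,X_{j\delta}+z+Bh)-q(\tau_j,X_{j\delta}+z)\big|\\
&+\big|q(t_0-s,X_s+e^{rA}(z+Bh))-q(\tau_j,X_{j\delta}+z)\big|\Big).
\end{align*}
Fix $s<t_0$ and a continuous path of $X$. As $N\to\infty$, all the arguments of
$q$ above converge to $(t_0-s,X_s+z)$, uniformly for $z$ in the compact set
$K$. Since $q$ is continuous, $\omega_N(s)\to0$. Finally
$\omega_N(s)\le C(t_0-s)^{-1/2}$, because $\tau_j\ge t_0-s$, and we conclude by
dominated convergence.
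\end{proof}

\begin{lemma}\label{lm:corner}
There is $c_0>0$, independent of $N$, such that
\[
S^N\phi(x)\le S^N\phi(0)-c_0\,|\ip\xi{\Pi_{t_0}x}|
\qquad\text{whenever }|\ip\xi{\Pi_{t_0}x}|\le1 .
\]
\end{lemma}

\begin{proof}
Set
\[
b(t)=|\beta(t)^*\xi|,\qquad g(r)=\sigma^*e^{(t_0-r)a_0^*}\xi,\qquad
M_r=\int_0^r\ip{g(s)}{dW_s},\qquad\eta_j=M_{(j+1)\delta}-M_{j\delta}.
\]
The variance of $\eta_j$ is $\ip{Q_{\tau_{j+1},\tau_j}\xi}{\xi}$. So, by
\eqref{eq:RP}, $S^{N-j}\phi(x)=V_j(\ip\xi{\Pi_{\tau_j}x})$, where $V_N=\psi$ and
\[
V_j(z)=\min_{|\zeta|\le\delta b(\tau_j)}U_j(z+\zeta),
\qquad U_j(z)=\E V_{j+1}(z+\eta_j).
\]
We show by backward induction that $V_j$ is even, Lipschitz, of class $C^1$
away from $0$, and nonincreasing on $(0,\infty)$. This holds for $j=N$. If it
holds for $j+1$, then $U_j$ is even and $V_{j+1}'$ is odd. Since $M$ is a
Brownian motion run with a deterministic clock, the reflection principle shows
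that the paths which reach $0$ give no contribution to
$\E V_{j+1}'(z+\eta_j)$. Thus, for $z>0$,
\[
U_j'(z)=\E\Big[V_{j+1}'(z+\eta_j);\ z+M_r-M_{j\delta}>0\ \
\forall r\in[j\delta,(j+1)\delta]\Big]\le0 .
\]
Hence $V_j(z)=U_j(|z|+\delta b(\tau_j))$, which has the required properties.

Iterating the last two formulas and using the independence of the increments
of $M$, we get for $z>0$
\begin{equation}\label{eq:killed}
-V_0'(z)=\E\big[-\psi'(Y_{t_0});\ Y_r>0\ \ \forall r\in[0,t_0]\big],
\qquad
Y_r=z+M_r+\delta\sum_{j\ge0:\ j\delta<r}b(\tau_j).
\end{equation}
Since $b$ is continuous and $b(t_0)>0$, there are $b_*>0$ and $\rho\in(0,t_0]$
such that $b\ge b_*$ on $[t_0-\rho,t_0]$. For every $N$, the last term of $Y_r$
is then at least $b_*\min(r,\rho)\ge2\mu r$, where $\mu=b_*\rho/(2t_0)$, and it
is at most $t_0\max b$. On the other hand $g(0)=0$ by \eqref{eq:xi}, so an
integration by parts gives
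\[
|M_r|\le2r\,\max_{[0,t_0]}|g'|\;\max_{[0,t_0]}|W| .
\]
Brownian motion stays in any ball around $0$ up to time $t_0$ with positive
probability. Hence the event $\{|M_r|\le\mu r\ \ \forall r\in[0,t_0]\}$, which
does not depend on $N$, has positive probability. On this event, for
$0<z\le1$, the process $Y$ stays positive and
$\mu t_0\le Y_{t_0}\le1+\mu t_0+t_0\max b$. As $-\psi'$ is continuous and
positive on $(0,\infty)$, \eqref{eq:killed} gives $-V_0'\ge c_0>0$ on $(0,1]$,
with $c_0$ independent of $N$. Since $V_0$ is even, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
If a mild solution existed, Lemmas \ref{lm:scheme} and \ref{lm:corner} would
give
\[
w(t_0,Bh)\le w(t_0,0)-c_0\,|\ip{\beta(t_0)^*\xi}{h}|
\qquad\text{for all small }h\in\R^m .
\]
Since $\beta(t_0)^*\xi\ne0$, the function $h\mapsto w(t_0,Bh)$ would not be
differentiable at $0$, contrary to Definition \ref{df:mild}.
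\end{proof}

\begin{example}\label{ex}
Let $n=2$, $m=k=1$, $0<t_0<\min(d,T)$ and
\[
a_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0\\1\end{pmatrix},\qquad
\xi=\begin{pmatrix}1\\-t_0\end{pmatrix}.
\]
Then $e^{ta_0}\sigma=(t,1)^*$ and $\sigma^*e^{ta_0^*}\xi=t-t_0$.
\begin{itemize}
\item[(a)] Take $b_0=0$ and $b_1\equiv\sigma$, which is the system
\eqref{eq:double}. Condition \eqref{GM1} holds. For $t\le d$ we have
$\beta(t)=(t^2/2,t)^*$, so $\beta(t_0)^*\xi=-t_0^2/2\ne0$.
\item[(b)] Take $b_0=(0,d)^*$ and $b_1(r)=-(d+r,1)^*$. Then
$\beta(t)=(0,\max(d-t,0))^*$, so \eqref{GM2} holds, and
$\beta(t_0)^*\xi=-t_0(d-t_0)\ne0$.
\end{itemize}
In both cases all the assumptions of \cite[Theorem 6.3]{GM} are satisfied with
$U=[-1,1]$, $\ell_0=\ell_1=0$ and $\bar\phi(y)=e^{-(y_1-t_0y_2)^2}$. By Theorem
\ref{th:nec} there is no mild solution.
\end{example}

\begin{remark}\label{rm:equiv}
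The proof in \cite{GM} relies on Lemma 5.4 there, which asserts
\eqref{eq:Gamma} under \eqref{GM1} or \eqref{GM2}; the matrix called
$Q^1_{t-s}$ in that lemma is our $Q_{s,t}$. Now \eqref{eq:Gamma} implies
\[
|\beta(t)^*\xi|^2\le\frac{\kappa^2}{t-s}\int_s^t|\sigma^*e^{ra_0^*}\xi|^2\,dr
\qquad\forall\xi\in\R^n,
\]
and letting $s\uparrow t$ we obtain \eqref{S}. In view of Lemma
\ref{lm:Gamma}, that estimate is therefore equivalent to \eqref{S}. In Example
\ref{ex} we have $\ip{Q_{s,t_0}\xi}{\xi}=(t_0-s)^3/3$, so $|\Gamma_{s,t_0}|$
grows at least like $(t_0-s)^{-3/2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Art} Z. Artstein, Linear systems with delayed controls: a reduction,
\emph{IEEE Trans. Automat. Control} 27 (1982), 869--879.

\bibitem{BdF} G. Bolli, F. de Feo, Optimal control of stochastic Volterra
integral equations with completely monotone kernels and stochastic
differential equations on Hilbert spaces with unbounded control and diffusion
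operators, arXiv:2602.17578.

\bibitem{CDP} P. Cannarsa, G. Da Prato, Second-order Hamilton-Jacobi equations
in infinite dimensions, \emph{SIAM J. Control Optim.} 29 (1991), 474--492.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Second Order Partial Differential
Equations in Hilbert Spaces}, Cambridge University Press, 2002.

\bibitem{deF} F. de Feo, Stochastic optimal control problems with delays in the
state and in the control via viscosity solutions and applications to optimal
advertising and optimal investment problems, arXiv:2308.14506.

\bibitem{FGS} G. Fabbri, F. Gozzi, A. \'Swi\c ech, \emph{Stochastic Optimal
Control in Infinite Dimension: Dynamic Programming and HJB Equations},
Springer, 2017.

\bibitem{GMar} F. Gozzi, C. Marinelli, Stochastic optimal control of delay
equations arising in advertising models, arXiv:math/0412403.

\bibitem{GM} F. Gozzi, F. Masiero, Stochastic optimal control with delay in the
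control I: solving the HJB equation through partial smoothing, \emph{SIAM J.
Control Optim.} 55 (2017), 2981--3012; arXiv:1607.06502.

\bibitem{GMerr} F. Gozzi, F. Masiero, Errata to: Stochastic optimal control
with delay in the control I and II, \emph{SIAM J. Control Optim.} 59 (2021),
doi:10.1137/21M1407434.

\bibitem{GM23} F. Gozzi, F. Masiero, Stochastic control problems with unbounded
control operators: solutions through generalized derivatives, \emph{SIAM J.
Control Optim.} 61 (2023); arXiv:2107.04305.

\bibitem{GM25} F. Gozzi, F. Masiero, Lifting partial smoothing to solve HJB
equations and stochastic control problems, arXiv:2306.06016.

\bibitem{KP} W. H. Kwon, A. E. Pearson, Feedback stabilization of linear
systems with delayed control, \emph{IEEE Trans. Automat. Control} 25 (1980),
266--269.

\bibitem{Nis} M. Nisio, On a non-linear semi-group attached to stochastic
optimal control, \emph{Publ. Res. Inst. Math. Sci.} 12 (1976), 513--537.

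\bibitem{Sei} T. I. Seidman, How violent are fast controls?, \emph{Math.
Control Signals Systems} 1 (1988), 89--95.

\bibitem{SY} T. I. Seidman, J. Yong, How violent are fast controls? II,
\emph{Math. Control Signals Systems} 9 (1996), 327--340.

\bibitem{VABB} G. Velho, J. Auriol, R. Bonalli, I. Boussaada, Stabilization and
optimal control of interconnected SDE - scalar PDE system, arXiv:2405.08600.

\bibitem{VK} R. B. Vinter, R. H. Kwong, The infinite time quadratic control
problem for linear systems with state and control delays: an evolution equation
approach, \emph{SIAM J. Control Optim.} 19 (1981), 139--153.

\end{thebibliography}

\end{document}
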